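\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Cavity assisted cooling of a Bose-Einstein condensate from an arbitrary initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a trapped Bose-Einstein condensate coupled by a laser to one lossy cavity mode, using the full nonlinear mean-field equations. We prove that a weak laser, switched at random in wavevector, detuning and phase, takes every initial state to the ground state, exponentially fast and with probability one. This holds in up to three dimensions for any sufficiently high mode cutoff, with an explicit asymptotic rate. In one dimension we also remove the cutoff, and reach any desired ground-state fidelity knowing only a bound on the initial energy. No deterministic drive can guarantee this.
\end{abstract}

\maketitle

Optical cavities couple strongly to the collective motion of a Bose-Einstein condensate (BEC) \cite{cavityBEC}, and photon loss can remove the energy of this motion without removing atoms \cite{horak,ggz}. Gardiner, Gheri, and Zoller \cite{ggz} derived the damping rate of one quasiparticle mode selected by a driving laser, and gave numerical evidence that a sweep through the modes cools a thermal BEC. Their derivation needs small amplitudes, one dominant mode, adiabatic elimination of the cavity, and the rotating wave approximation (RWA). Later analytic theories of multimode cooling, by cavities or by feedback, are also linear \cite{multimode,mehdi}.

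Beyond the linear regime, it is known that measurement feedback can make the energy nonincreasing \cite{haine}, and that phenomenological damping leads to some stationary state \cite{antonelli}. The nonlinear Schr\"odinger equation on a ring has recently been shown to be globally controllable, using potentials of unrestricted size tailored to the initial state \cite{nersesyan}. None of these results gives the ground state from an unknown, strongly excited state, which may contain solitons or vortices. Here we prove that the single lossy mode of Ref.~\cite{ggz} does so. We borrow the idea of random interaction times and bath frequencies from cooling algorithms for linear quantum dynamics \cite{random}.

We consider the equations of motion of Ref.~\cite{ggz}, in harmonic units and in $d\le3$ dimensions:
\begin{align}
i\dot\varphi&=(H_{\rho}+V)\varphi,\qquad V=f\alpha+f^{*}\alpha^{*},
\label{gp}\\
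i\dot\alpha&=(\Delta-i\kappa)\alpha+\int dx\,f^{*}\rho-\alpha_{p}.
\label{cav}
\end{align}
Here $\rho=|\varphi|^{2}$, $\|\varphi\|^{2}=\int dx\,\rho=1$, $H_{\rho}=H_{0}+\upsilon\rho$, $H_{0}=(-\nabla^{2}+x^{2})/2$, and $\upsilon\ge0$. The cavity amplitude $\alpha$ decays at the rate $\kappa>0$. The laser-cavity coupling $f(x,t)$, the detuning $\Delta$ and the pump $\alpha_{p}$ make up the \emph{drive}. The energy
\begin{equation}
E[\varphi]=\langle\varphi,H_{0}\varphi\rangle+\frac{\upsilon}{2}\int dx\,\rho^{2}
\end{equation}
is finite on the space $\Sigma$ with squared norm $\langle\varphi,H_{0}\varphi\rangle$. Its minimizer $\varphi_{0}$ has energy $E_{0}$, density $\rho_{0}$ and chemical potential $\mu$. Unless stated otherwise $\alpha_{p}=\int dx\,f^{*}\rho_{0}$, as in Ref.~\cite{ggz}, so that the cavity is fed only by $\delta\rho=\rho-\rho_{0}$. We measure excitation by $\delta E=E-E_{0}$ and by the infidelity $\mathcal{I}=1-|\langle\varphi_{0},\varphi\rangle|^{2}$. The letters $c$ and $C$ denote positive constants, and $\mathbb{E}$ is the average over a random drive.

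We first show why randomness is needed. Fix any drive, any $\alpha(0)$ and any final time. Take the initial states $\sqrt{1-|z|^{2}}\,\Phi_{0}+z\Phi_{1}$, $|z|\le1$, where the $\Phi_{n}$ are the eigenfunctions of $H_{0}$. For $d=1$ these all have $E\le(3+\upsilon)/2$. The final overlap $G(z)=\langle\varphi_{0},\varphi\rangle$ is continuous on the disc, and global phase invariance gives $G(z)=zG(1)$ for $|z|=1$. Either $G(1)=0$, or $G$ winds once on the boundary and so vanishes inside. Thus
\begin{equation}
\max_{z}\mathcal{I}=1.
\label{nogo}
\end{equation}
Every deterministic sweep, however long, fails completely for some initial state. Such obstructions are familiar in control theory \cite{bhat}.

We begin with the usual classical-field description of a thermal BEC \cite{cfield}. The field is confined to the span $\mathcal{H}$ of the $\Phi_{n}$ with energy at most $\Lambda$, and the projector $P$ onto $\mathcal{H}$ is applied to the right side of Eq.~(\ref{gp}). Now $\varphi_{0}$ is a minimizer within $\mathcal{H}$. We need two facts, valid for all sufficiently large $\Lambda$:

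(A) $\mu$ is the lowest eigenvalue of $PH_{\rho_{0}}P$ on $\mathcal{H}$, and is simple.

(B) If a solution with $V=0$ has $\rho=\rho_{0}$ throughout a time interval, it is the ground state.

As $\Lambda\to\infty$ the $\varphi_{0}$ form a minimizing sequence. Up to phases they therefore converge in $\Sigma$ to the unique positive minimizer $\varphi_{\infty}$ without cutoff \cite{lsy}, and $\mu$ tends to the simple lowest eigenvalue of $H_{\rho_{\infty}}$. By the min-max principle the second eigenvalue of $PH_{\rho_{0}}P$ is at least that of $H_{\rho_{0}}$, which tends to that of $H_{\rho_{\infty}}$. This proves (A). The identity
\begin{equation}
\delta E=\langle\varphi,(H_{\rho_{0}}-\mu)\varphi\rangle+\frac{\upsilon}{2}\|\delta\rho\|^{2}
\end{equation}
then shows that $\varphi_{0}$ is unique up to a phase and is a nondegenerate minimum. We take it to be real.

A solution as in (B) evolves linearly under $PH_{\rho_{0}}P$. If it contained several frequencies, the highest beat in $\rho$ would have as its amplitude a product of two nonzero analytic functions, which cannot vanish identically. It is thus an eigenfunction $\psi$, with eigenvalue $\mu'$. Suppose that $\mu'\ne\mu$ for a sequence $\Lambda\to\infty$, so that $\psi\perp\varphi_{0}$. We have $\|(H_{0}-\mu')\psi\|\le\upsilon\|\varphi_{0}^{3}\|\le C$ and $\|\nabla\psi\|^{2}\le2\mu'$. Let $m=\sqrt{1+x^{2}}$, whose Hessian is at least $m^{-3}$. Take the real inner products of $(H_{0}-\mu')\psi$ with $m^{-3}\psi$ and with the Morawetz multiplier $\nabla m\cdot\nabla\psi+\psi\nabla^{2}m/2$. Integration by parts gives, respectively, the two inequalities
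\begin{equation}
c\mu'-C\le\int dx\,m^{-3}|\nabla\psi|^{2}\le C(1+\sqrt{\mu'}).
\end{equation}
Hence $\mu'$ is bounded, and a subsequence of the $\psi$ converges to an eigenfunction $\varphi_{\infty}e^{i\Theta}$ of $H_{\rho_{\infty}}$ orthogonal to $\varphi_{\infty}$. Its eigenvalue equation says that $|\nabla\Theta|$ is constant and $\nabla\cdot(\rho_{\infty}\nabla\Theta)=0$. Multiplying the latter by $\Theta$ and integrating gives $\nabla\Theta=0$. This contradicts orthogonality and proves (B).

Our drive has the plane-wave form used in Ref.~\cite{ggz}, with constant amplitude $g$:
\begin{equation}
f=ge^{i(k\cdot x+\theta)}.
\label{drive}
\end{equation}
At the times of a Poisson process of rate $\lambda>0$, we independently redraw $\theta$ uniformly, and $s=(k,\Delta)$ from a fixed distribution $\nu$. We require that $\nu$ have compact support with $\Delta>0$, that it be even in $k$, and that no nonzero polynomial of degree at most $2\Lambda$ vanish at all its $k$ values. Any open set of wavevectors suffices, as do more than $2\Lambda$ distinct values for $d=1$. A sum of products of two elements of $\mathcal{H}$ has as its Fourier transform such a polynomial times a Gaussian. Therefore:

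(C) If the Fourier transform of such a sum vanishes at all the $k$ values of $\nu$, the sum is zero.

We now consider states near $\varphi_{0}$. Choose the global phase so that $\langle\varphi_{0},\varphi\rangle>0$, and expand the orthogonal part of $\varphi$ as $\sum_{l}(\zeta_{l}u_{l}+\zeta_{l}^{*}v_{l})$. Here $(u_{l},v_{l})$ are the real Bogoliubov modes in $\mathcal{H}$, with frequencies $\omega_{l}>0$. Define $b=\alpha e^{i\theta}/g$ and
\begin{equation}
\chi_{l}(k)=\int dx\,e^{ik\cdot x}\varphi_{0}(u_{l}+v_{l}).
\end{equation}
Apart from terms of second order, which we restore below,
\begin{align}
\dot\zeta_{l}&=-i\omega_{l}\zeta_{l}-ig^{2}(b\chi_{l}+b^{*}\chi_{l}^{*}),\\
\dot b&=-(\kappa+i\Delta)b-i\sum_{j}\chi_{j}^{*}(\zeta_{j}+\zeta_{j}^{*}).
\end{align}
At each switch $b$ acquires a uniform random phase. Write the generator of this Markov process, which gives the mean rate of change of any function of $(\zeta,b,s)$, as $\mathcal{G}=\mathcal{G}_{0}+g^{2}\mathcal{G}_{1}$. The quasiparticle number $n=\sum_{l}|\zeta_{l}|^{2}$ obeys $\mathcal{G}_{0}n=0$ and $\mathcal{G}_{1}n=2\,\mathrm{Re}\sum_{l}ib\chi_{l}(\zeta_{l}-\zeta_{l}^{*})$.

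We correct $n$ to obtain a Lyapunov function, following the method of Ref.~\cite{blankenship}. Let $\kappa'=\kappa+\lambda$, $A_{l}^{\pm}=[\kappa'+i(\Delta\pm\omega_{l})]^{-1}$, and
\begin{equation}
Z_{1}=2\,\mathrm{Re}\sum_{l}ib\chi_{l}(A_{l}^{+}\zeta_{l}-A_{l}^{-}\zeta_{l}^{*}).
\end{equation}
Since $Z_{1}$ has zero mean after a switch, we find $\mathcal{G}_{1}n+\mathcal{G}_{0}Z_{1}=Y$, where
\begin{equation}
Y=2\,\mathrm{Re}\sum_{l,j}\chi_{l}\chi_{j}^{*}(A_{l}^{+}\zeta_{l}-A_{l}^{-}\zeta_{l}^{*})(\zeta_{j}+\zeta_{j}^{*}).
\end{equation}
This is a sum of terms $y(s)M(\zeta)$, where the monomial $M$ satisfies $\mathcal{G}_{0}M=-i\Omega M$. Let $\bar y=\int d\nu\,y$. For each term we add $(y-\bar y)M/(\lambda+i\Omega)$ to $Z_{1}$, and also $\bar yM/(i\Omega)$ if $\Omega\ne0$. Call the result $Z$. Only the averaged terms with $\Omega=0$ survive in $\mathcal{G}_{1}n+\mathcal{G}_{0}Z$. As $\chi_{l}(-k)=\chi_{l}^{*}(k)$, each set of modes with a common frequency contributes
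\begin{equation}
-2\int d\nu\,\mathrm{Re}(A^{-}-A^{+})\Bigl|\sum_{l}\chi_{l}\zeta_{l}\Bigr|^{2}.
\end{equation}
The matrix of this form is real. It is negative definite by (C), because $\Delta>0$ and the $u_{l}+v_{l}$ are linearly independent. We choose any degenerate modes so as to diagonalize it. Then $g^{2}(\mathcal{G}_{1}n+\mathcal{G}_{0}Z)=-2\sum_{l}\Gamma_{l}|\zeta_{l}|^{2}$, with
\begin{equation}
\Gamma_{l}=\int d\nu\,
\frac{4g^{2}\kappa'\Delta\,\omega_{l}|\chi_{l}(k)|^{2}}
{[\kappa'^{2}+(\Delta-\omega_{l})^{2}][\kappa'^{2}+(\Delta+\omega_{l})^{2}]}>0.
\label{rate}
\end{equation}

With $C$ independent of $g$, we have $|Z|\le C(n+\sqrt{n}|b|)$, $|\mathcal{G}_{1}Z|\le C(n+|b|^{2})$, and $\mathcal{G}|b|^{2}\le Cn-\kappa|b|^{2}$. Setting $W=n+g^{2}Z+Bg^{4}|b|^{2}$ and $\Gamma=\min_{l}\Gamma_{l}$, we obtain
\begin{equation}
\mathcal{G}W\le-[2\Gamma-C(1+B)g^{4}]n-(B\kappa-C)g^{4}|b|^{2}.
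\end{equation}
Fix $B\ge C^{2}+1$ so that $B\kappa-C\ge4C\Gamma/g^{2}$, noting that $\Gamma/g^{2}$ does not depend on $g$. For small $g$,
\begin{equation}
n/2+g^{4}|b|^{2}\le W\le(1+2Cg^{2})n+2Cg^{2}|b|^{2},
\end{equation}
and consequently
\begin{equation}
\mathcal{G}W\le-rW,\qquad r=2\Gamma-O(g^{4})>0.
\label{local}
\end{equation}
The nonlinear terms change $\mathcal{G}W$ only at third order in $(\zeta,b)$. After we lower $r$ by $g^{4}$, Eq.~(\ref{local}) therefore holds for the full equations in a small ball $\mathcal{N}'$ about $\zeta=b=0$. Let $W_{0}>0$ be the minimum of $W$ on its boundary. Let $\mathcal{N}$ be a smaller open ball on which $W\le W_{0}/4$ for all $s$. Up to the exit time $\tau'$ from $\mathcal{N}'$, the process $e^{rt}W$ is a nonnegative supermartingale. From any start in $\mathcal{N}$, optional stopping gives
\begin{equation}
\mathbb{E}[e^{r\tau'};\,\tau'<\infty]\le1/4.
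\label{exit}
\end{equation}

It remains to show that every state reaches $\mathcal{N}$. We first steer $\varphi$ with a weak external potential, then generate that potential with the cavity, and finally imitate the required coupling by switching.

By (C), a linear functional on operators that vanishes on all the available $Pe^{ik\cdot x}P$ vanishes on $PhP$ for every profile $h(x)$, including delta functions. We can thus pick settings $s_{1},\dots,s_{J}$ in the support of $\nu$ whose plane waves span all the $PhP$. Let $U$ range over real combinations of $\cos(k_{j}\cdot x)$ and $\sin(k_{j}\cdot x)$. The operators $iPUP$ then include $i|e_{y}\rangle\langle e_{y}|$, where $e_{y}=P\delta(x-y)$. For $y$ in a small ball the $e_{y}$ are pairwise nonorthogonal, and by analyticity they span $\mathcal{H}$.

These operators generate the whole unitary Lie algebra $u(\mathcal{H})$. To see this, suppose that they generate $u(\mathcal{F})$ for a proper subspace $\mathcal{F}$ spanned by some of the $e_{y}$, as they do for a single $e_{y}$. Take another $e_{y}=e'+e''$, with $e'\in\mathcal{F}$ and $e''\perp\mathcal{F}$ both nonzero, and write $T_{v}=i(|v\rangle\langle e''|+|e''\rangle\langle v|)$. For $A\in u(\mathcal{F})$, the commutator $[A,i|e_{y}\rangle\langle e_{y}|]$ equals $T_{Ae'}$ modulo $u(\mathcal{F})$, and $[A,T_{v}]=T_{Av}$. We obtain every $T_{v}$ with $v\in\mathcal{F}$, and then $i|e''\rangle\langle e''|$ by subtraction. This enlarges $\mathcal{F}$ by one dimension, and the claim follows by induction.

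Lobry's theorem \cite{lobry} concerns volume-preserving vector fields on a compact connected manifold. If their Lie algebra spans every tangent space, any two points are joined by following these fields forward in time. The projected Eq.~(\ref{gp}) with $V=U$ preserves volume on the unit sphere of $\mathcal{H}$. Every state can therefore be steered to $\varphi_{0}$ by an arbitrarily small, piecewise constant $U(x,t)$.

Fix a small $\delta>0$. Take such a path, beginning with $U=0$ for $0\le t\le1$, and end it at the first time $t_{1}$ with $\delta E\le\delta$. By (B) and compactness there is a $c_{0}>0$ such that, for all sufficiently small $U$,
\begin{equation}
\int_{t-1}^{t}dt'\,\|\delta\rho\|^{2}\ge c_{0},\qquad 1\le t\le t_{1}.
\label{bright}
\end{equation}
Let $\bar\Delta$ be the mean of $\Delta_{1},\dots,\Delta_{J}$. Along the path, define $a$ and $\vartheta$ by $ae^{i\vartheta}=\alpha$ at $t=0$ and
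\begin{equation}
\dot a=-\kappa a+c_{1}\|\delta\rho\|^{2},\quad
\dot\vartheta=-\bar\Delta-\int dx\,\frac{U\delta\rho}{2a^{2}},
\end{equation}
where terms containing $U$ are absent for $t\le1$. Substitution shows that
\begin{equation}
\alpha=ae^{i\vartheta},\qquad f=e^{-i\vartheta}\Bigl(\frac{U}{2a}-ic_{1}\delta\rho\Bigr)
\label{steer}
\end{equation}
solve Eq.~(\ref{cav}) with detuning $\bar\Delta$, and give $V=U$. One quadrature of $f$ keeps the cavity filled while the other exerts the force. By Eq.~(\ref{bright}), $a\ge c_{0}c_{1}e^{-\kappa}$ for $1\le t\le t_{1}$. Choosing first $c_{1}>0$ and then $U$ small thus makes $f$ as small as we wish. After $t_{1}$ we set $f=0$, so that $E$ is conserved and $\alpha$ decays. For small $\delta$ the state then enters $\mathcal{N}$.

Now cycle rapidly through $s_{1},\dots,s_{J}$, using two phases $\theta$ for each. On average this produces the detuning $\bar\Delta$ and any coupling $\sum_{j}z_{j}(t)e^{ik_{j}\cdot x}$ with $|z_{j}|\le g/J$. The equations depend on the drive only through $PfP$ and $\Delta$, and do so affinely. Their solutions under rapid cycling therefore converge to the one just constructed.

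The random drive follows any such finite sequence closely with positive probability, whatever its initial setting. By continuity the same event works for all nearby initial states. The set $|\alpha|\le\alpha_{\max}$ is compact, and is invariant if $\alpha_{\max}\ge2g/\kappa$. A finite cover gives $T_{0}$ and $p_{0}>0$ such that every state in it enters $\mathcal{N}$ within a time $T_{0}$ with probability at least $p_{0}$. The entrance time $\tau$ thus has a geometric tail, and $\mathbb{E}e^{r'\tau}\le2$ for some $0<r'\le r$.

Let $\tau_{1},\tau_{2},\dots$ be the successive entrances to $\mathcal{N}$, separated by exits from $\mathcal{N}'$. The Markov property and Eq.~(\ref{exit}) give $\mathbb{E}[e^{r'\tau_{i}};\tau_{i}<\infty]\le2^{2-i}$. Almost surely there is a last entrance, after which the supermartingale $e^{rt}W$ stays bounded. At a given time $t$, the system is either within a stay begun at some $\tau_{i}\le t$, or waiting for some finite $\tau_{i}>t$. In both cases the contribution to the mean excitation is at most $C\,\mathbb{E}[e^{-r'(t-\tau_{i})};\tau_{i}<\infty]$. Summing over $i$ gives our first result.

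\emph{Let $d\le3$, $\upsilon\ge0$, and let $\Lambda$ be sufficiently large. For any $\kappa,\lambda>0$, any $\nu$ as above, and all sufficiently small $g>0$, every initial state satisfies}
\begin{align}
\mathbb{E}[\delta E(t)+|\alpha(t)|^{2}]&\le Ce^{-r't},
\label{main1}\\
\limsup_{t\to\infty}\frac{\ln\delta E(t)}{t}&\le-2\min_{l}\Gamma_{l}+O(g^{4}),
\label{main2}
\end{align}
\emph{the latter with probability one. The constants $C$ and $r'>0$ are the same for all initial states with $|\alpha|\le\alpha_{\max}$.}

The integrand of Eq.~(\ref{rate}) is the familiar difference of sideband Lorentzians \cite{sideband}, broadened by $\lambda$. Suppose that a fraction $p_{l}$ of the settings has $\Delta=\omega_{l}$ and $k=\pm k_{l}$. All other settings contribute nonnegatively, so
\begin{equation}
\Gamma_{l}\ge p_{l}\,\frac{g^{2}|\chi_{l}(k_{l})|^{2}}{\kappa'}\,
\frac{4\omega_{l}^{2}}{\kappa'^{2}+4\omega_{l}^{2}}.
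\end{equation}
For $\lambda\ll\kappa\ll\omega_{l}$ this is the rate of Ref.~\cite{ggz}, multiplied by the fraction of time spent on the mode. In this regime randomizing the sweep costs nothing in asymptotic rate, to leading order. Equations (\ref{main1}) and (\ref{main2}) also cover overlapping resonances, degenerate modes, and $\kappa\gg\omega_{l}$. Weak coupling does matter: heating was seen in Ref.~\cite{ggz} for a fixed drive with $g^{2}=\kappa=10$.

We now remove the cutoff, taking $d=1$ and any fixed $\Delta>0$. For bounded $f$ and $\partial_{x}f$, solutions exist globally in $\Sigma$. This is because $\Sigma$ is an algebra and $\dot E=-\int dx\,\mathcal{J}\partial_{x}V=O(\sqrt{E})$, where $\mathcal{J}=\mathrm{Im}(\varphi^{*}\partial_{x}\varphi)$. We measure distances in the norm $\|\cdot\|$, in which the sets $E\le R$ are compact and $E$ is lower semicontinuous. On these sets $\varphi$ is uniformly bounded, so by Gronwall's inequality solutions depend continuously on the initial state and on $V$.

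By a \emph{program} we mean a random choice from a finite list of drives of finite duration. Fix $R>0$, and let $X$ be the set with $E\le R+1$ and $|\alpha|\le R+1$. We call a program $\varepsilon$-\emph{gentle}, where $\varepsilon\le1$, if $|f|\le\varepsilon$ and, from every state in $X$, the energy never exceeds its initial value by more than $\varepsilon$ and finally $|\alpha|\le R+1$. We need two gentle programs. One relaxes any state to a stationary state, and the other dislodges excited stationary states.

For a real, time-independent $f$, let $q=2\,\mathrm{Re}\,\alpha$, $F=\int dx\,f\delta\rho$ and $\Omega_{c}^{2}=\kappa^{2}+\Delta^{2}$. Equations (\ref{gp}) and (\ref{cav}) give, exactly,
\begin{equation}
\ddot q+2\kappa\dot q+\Omega_{c}^{2}q=-2\Delta F,\qquad\dot E=-q\dot F,
\label{osc}
\end{equation}
and therefore
\begin{equation}
L=E+qF+\frac{\dot q^{2}+\Omega_{c}^{2}q^{2}}{4\Delta},\qquad
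\dot L=-\frac{\kappa}{\Delta}\dot q^{2}.
\label{passive}
\end{equation}

Let $S_{t}$ be the evolution with $V=0$. Enumerate the pairs $(w_{j},h_{j})$, where $h_{j}$ is $\cos kx$ or $\sin kx$ with rational $k$, and $w_{j}(t)$ belongs to a countable dense set of test functions on $t>0$. The functionals
\begin{equation}
D_{j}[\psi]=\Bigl(\int dt\,dx\,\dot w_{j}h_{j}|S_{t}\psi|^{2}\Bigr)^{2}
\end{equation}
are continuous. If they all vanish, $\rho$ is constant in time, so $\mathcal{J}=0$. On an interval where $\rho>0$, $S_{t}\psi$ is then proportional to $\psi$. By Fourier analysis in time, so is every eigenfunction of $H_{\rho}$ contained in $\psi$. Eigenfunctions with different eigenvalues cannot be proportional on an interval, so $\psi$ is stationary.

Call $\psi$ \emph{settled} if some stationary state $\phi$ has $\|\psi-\phi\|\le\varepsilon$ and $E[\phi]\le E[\psi]+\varepsilon$. There is a $J$ such that $D=J^{-1}\sum_{j\le J}D_{j}$ is bounded away from zero on unsettled states with $E\le R+2$. Otherwise a sequence of unsettled states would converge to a stationary state, and its late members would be settled.

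The relaxation program starts by waiting with $f=0$ long enough to ensure $|\alpha|\le2g/\kappa$. This bound persists from then on. We next apply $N_{s}$ slots, each with $f=gh_{j}$ for an independent, uniformly random $j\le J$. A slot consists of $N_{w}$ equal windows, each long enough to contain the supports of $w_{1},\dots,w_{J}$. Both $L-E$ and the jumps of $L$ between slots are $O(g^{2})$, with constants depending only on $\kappa$ and $\Delta$. Taking $g^{2}=c\varepsilon/N_{s}$ with small $c$ thus limits the rise of $E$ to $\varepsilon$. Equation (\ref{passive}) also bounds the total $\int dt\,\dot q^{2}$, independently of $N_{s}$ and $N_{w}$.

Within one window, with time measured from its start, Eq.~(\ref{osc}) gives
\begin{equation}
2\Delta\int dt\,\dot w_{j}F=\int dt\,\dot q\,(\ddot w_{j}-2\kappa\dot w_{j}+\Omega_{c}^{2}w_{j}).
\end{equation}
Let $N_{s}\to\infty$ at fixed $N_{w}$. Since $V=O(g^{2})$, the solution throughout a slot is within $o(1)$ of the free evolution from the start of that slot, which does not depend on $j$. The Cauchy-Schwarz inequality and an average over $j$ give
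\begin{equation}
\mathbb{E}\int_{\rm window}dt\,\dot q^{2}\ge cg^{2}\{\mathbb{E}D[\varphi]-o(1)\},
\end{equation}
with $\varphi$ taken at the start of the window. We stop the program at the start of a uniformly random window. Summing over windows, the final state has $\mathbb{E}D\le C/(\varepsilon N_{w})+o(1)$. We choose first $N_{w}$ and then $N_{s}$ large. The program is then $\varepsilon$-gentle and ends with $|\alpha|\le\varepsilon$. From any state in $X$, it ends in a settled state with probability at least $1-\varepsilon$.

The stationary states obey $H_{\rho}\phi=\mu_{\phi}\phi$ with $\mu_{\phi}\le2E$. Those of bounded energy thus have bounded $\|H_{0}\phi\|$, and form a compact set in $\Sigma$. They can be taken real, and are the critical points of the polynomial $E[\phi]-\mu_{\phi}(\|\phi\|^{2}-1)$ in $(\phi,\mu_{\phi})$. Its Hessian is invertible up to a compact operator. Lyapunov-Schmidt reduction therefore replaces it locally by an analytic function of finitely many variables, which by the \L ojasiewicz inequality has the same value at all nearby critical points \cite{simon}. Hence only finitely many stationary energies lie below any bound. We label those not exceeding $R$ by $E_{0}<E_{1}<\dots<E_{N_{R}}$.

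An excited stationary state $\phi$ has a simple zero $x_{0}$, since a nodeless one is the ground state. We use this node to lower its energy. Let $U(x,t)$ be a real trigonometric polynomial in $x$, with smooth coefficients of compact support in time. The linear response $\varphi=e^{-i\mu_{\phi}t}(\phi+\xi+i\eta)$ to $U$ obeys
\begin{equation}
\dot\xi=L_{-}\eta,\qquad\dot\eta=-L_{+}\xi-U\phi,
\label{response}
\end{equation}
where $L_{-}=H_{\phi^{2}}-\mu_{\phi}$ and $L_{+}=L_{-}+2\upsilon\phi^{2}$. The form $Q=\langle\xi,L_{+}\xi\rangle+\langle\eta,L_{-}\eta\rangle$ is conserved when $U=0$. Starting from rest, its final value is
\begin{equation}
K[U,\phi]=2\int dt\,dx\,\dot U\phi\,\xi.
\end{equation}

We claim that $K<0$ for some $U$. Propagate all final responses freely to a common time, and let $\mathcal{R}$ be their closure in $\Sigma$. This is a real linear space, invariant under the free linear flow. If the claim is false, $Q\ge0$ on $\mathcal{R}$.

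Short pulses show that $\mathcal{R}$ contains $(0,h\phi)$ for trigonometric polynomials $h$, and hence for all smooth $h$ with $h$ and $h'$ bounded. A step $h$ of width $\ell$ at $x_{0}$ has $\|h'\phi\|^{2}=O(\ell)$. Thus $\mathcal{R}$ contains $(0,\phi_{>})$, where $\phi_{>}$ equals $\phi$ for $x>x_{0}$ and vanishes elsewhere. This vector has $Q=0$, and so does its free evolution $(\xi,\eta)$. A null vector of a nonnegative form is orthogonal to the whole space, so
\begin{equation}
0=\langle h\phi,L_{-}\eta\rangle=\frac{d}{dt}\langle h\phi,\xi\rangle
\end{equation}
for all $h$ and $t$. Hence $\xi$ remains zero, and Eq.~(\ref{response}) requires $L_{-}\phi_{>}=0$. But $L_{-}\phi_{>}=-\phi'(x_{0})\delta(x-x_{0})/2\ne0$, which proves the claim.

As $K$ is continuous in $\phi$, compactness gives a finite set of $N_{U}$ potentials such that each excited stationary state with $E\le R$ has $K\le-c$ for at least one of them. The kick program picks one uniformly at random. With $f=0$, the pump first displaces $\alpha$ by a small real $\sigma/2$ in unit time. We then add $(\Delta-i\kappa)\sigma/2$ to $\alpha_{p}$ and apply $f=\sigma^{2}U$. For small $\sigma$ this is as gentle as we wish.

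Starting from $(\phi,0)$, the kick has $q=\sigma+O(\sigma^{2})$ and $\dot q=O(\sigma^{2})$. The deviation of $\varphi$ from the stationary solution is $O(\sigma^{3})$ in norm. As the energy is bounded, it also tends to zero uniformly in $x$, so the nonlinear terms are $o(\sigma^{3})$. Uniformly in $\phi$, the energy change is therefore
\begin{equation}
\int dt\,dx\,\dot V(\rho-\phi^{2})=\sigma^{6}\{K[U,\phi]+o(1)\}.
\label{kick}
\end{equation}

A settled state may still carry energy at very short wavelengths. To prevent this from interfering, we build the full program backwards in time. For a program $\Pi$, let $I_{i}(\Pi)$ be the largest mean final infidelity over stationary initial states with $E\le E_{i}$ and $\alpha=0$, and put $I_{-1}=I_{0}$. Given $\varepsilon'>0$, let $\Pi'$ consist of a kick, a relaxation, and then $\Pi$.

We choose $\sigma$ so that the kick is $\varepsilon'$-gentle and cannot raise the energy by half the gap above any $E_{i}$. By Eq.~(\ref{kick}) we may also assume that, with probability at least $p=1/N_{U}$, it lowers an excited stationary energy by $c\sigma^{6}/2$. We then choose the accuracy $\varepsilon''\le\varepsilon'$ of the relaxation so that $2\varepsilon''$ is less than both $c\sigma^{6}/2$ and these half gaps. We also require that the mean infidelity after $\Pi$ vary by at most $\varepsilon'$ over distances $2\varepsilon''$ in $X$, which is possible by uniform continuity.

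Except with probability $\varepsilon''$, the program $\Pi$ then receives a state close to a stationary state whose energy is no higher than at the start. After a successful kick that energy is strictly lower. Thus
\begin{equation}
I_{i}(\Pi')\le(1-p)I_{i}(\Pi)+pI_{i-1}(\Pi)+2\varepsilon'.
\end{equation}
The empty program has $I_{0}=0$ and $I_{i}\le1$. We iterate $N$ times and place one more relaxation, chosen in the same way, at the very beginning. From any state with $E\le R$ and $|\alpha|\le R$, the mean final infidelity is then at most
\begin{equation}
\sum_{i<N_{R}}\binom{N}{i}p^{i}(1-p)^{N-i}+(2N+2)\varepsilon'.
\end{equation}
The energy rises by at most $(2N+1)\varepsilon'$, so for small $\varepsilon'$ every stage starts in $X$. Taking first $N$ large and then $\varepsilon'$ small gives our second result.

\emph{Let $d=1$, with no cutoff, $\upsilon\ge0$ and $\kappa,\Delta>0$. For every $R$ and $\varepsilon>0$ there is one program, with $|f|\le\varepsilon$, such that every initial state with $E\le R$ and $|\alpha|\le R$ satisfies}
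\begin{equation}
\mathbb{E}\,\mathcal{I}_{\rm final}\le\varepsilon,\qquad
\sup_{t}E(t)\le E(0)+\varepsilon.
\label{main3}
\end{equation}

The average in Eq.~(\ref{main3}) cannot be dropped for $R\ge(3+\upsilon)/2$, by Eq.~(\ref{nogo}). Nor can the infidelity be replaced by $\delta E$. The normalized states $\varphi_{0}+j^{-1/2}\Phi_{j}$ tend to $\varphi_{0}$ in norm as $j\to\infty$, while $\delta E\to1$. The work $-\int dt\,dx\,\mathcal{J}\partial_{x}V$ done by a fixed drive is continuous on sets of bounded energy, because $\varphi$ converges strongly and $\partial_{x}\varphi$ weakly. It is nonnegative for the initial state $\varphi_{0}$. In the limit these states thus keep their excess energy under any program.

In the case of a thermal BEC, the initial state is itself random. Equation (\ref{main1}) is uniform over $\mathcal{H}$, so it holds for a classical-field ensemble at any temperature, even one with no condensate. Without a cutoff, take any one-dimensional ensemble of finite-energy states with $\alpha=0$, such as that of Ref.~\cite{ggz}. Choose $R$ so that $E>R$ has probability at most $\varepsilon$. Averaging Eq.~(\ref{main3}) then shows that at least one deterministic member of the program leaves an ensemble-averaged infidelity of at most $2\varepsilon$.

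These are statements about the mean-field equations (\ref{gp}) and (\ref{cav}). Cavity vacuum noise and spontaneous emission are not included, and will set a floor on the excitation in an experiment. The late-time rate in Eq.~(\ref{main2}) is explicit to leading order. We have not estimated the admissible $g$ or the constants in Eq.~(\ref{main1}), which depend on the cutoff, nor the duration of the program in Eq.~(\ref{main3}).

In summary, we have proved that one lossy cavity mode and a weak, randomly switched laser cool a condensate from any initial state, with no measurement and without linearization, adiabatic elimination or the RWA. With a mode cutoff all the excitation energy is removed exponentially fast. In one dimension without a cutoff, any ground-state fidelity short of unity can be reached, and randomness is necessary if one protocol is to serve for all states of a given energy range.

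\end{document}
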